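\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Worst-Case Cost of Parallel Sampling:\\
$\Theta(n/\log n)$ Model Calls for Masked Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A masked diffusion model saves time by filling several positions per call, at the price of ignoring their dependence. In the worst case, existing error bounds vanish only when the number of calls is linear in the sequence length $n$. Is linear cost necessary? We show that over a fixed alphabet it never is, and we determine the worst-case cost. Given exact conditionals, a single decoder samples every distribution with vanishing Kullback--Leibler error using $O(n/\log n)$ model calls in total. Every sampling algorithm needs $\Omega(n/\log n)$ calls on some target. The decoder only commits independent draws from the model's marginals and never revises them. If only rounds are counted, $(1+o(1))\,n/\log_q n$ rounds suffice over any alphabet of size $q=n^{o(1)}$. For fixed $q$ this is optimal up to a factor $O(\log\log n)$, even among adaptive rules that know the target. The main step shows that a hidden random order cancels almost all of the error charged by total-correlation bounds.
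\end{abstract}

\section{Introduction}

A masked diffusion model takes a partly filled sequence and returns a marginal law for each empty position. A decoder picks some of these positions, fills them with independent draws, and calls the model again. With one position per call the result is exact and costs $n$ calls. Larger batches are cheaper, but they discard the dependence inside each batch. How many calls are needed if nothing is assumed about the target?

Existing analyses charge each batch its conditional total correlation. For deterministic rules these charges add up to the Kullback--Leibler (KL) error exactly \citep{benhamu}. For a random order with $B$ positions per round over $q$ symbols, they give a bound of order $(B-1)\log q$ \citep{licai,lavenant}. That bound does not vanish even for $B=2$. \citet{wen} call the least number of rounds of a deterministic rule the \emph{serial depth} of the target. They construct binary targets of depth $\Theta(n/\log n)$ and ask whether binary targets of linear depth exist. \citet{chenwang} prove that $\Omega(n/\log n)$ calls to an approximate model can be necessary. To our knowledge, no $o(n)$ upper bound valid for all targets was known, either for rounds of independent draws or for model calls.

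We prove such bounds. Our decoder reads the positions in a uniformly random order, about $\log n$ at a time. It fills a block in one round unless the block is noticeably dependent. The general bound on its summed total correlations is of order $\log n$, yet the error of its output tends to zero. The reason is that the output does not record the order. Weak dependence that is lost in one order is retained in almost all the others.

We make three contributions, summarized in Table~\ref{tab}.
\begin{itemize}
\item We show that every target over $q=n^{o(1)}$ symbols can be sampled with vanishing KL error in $(1+o(1))\,n/\log_qn$ rounds (Theorem~\ref{thm:rounds}). The question of linear binary depth therefore has a negative answer once rules may be randomized.
\item We implement the rule without knowledge of the target, using $O(n/\log n)$ model calls in total (Theorem~\ref{thm:calls}). No algorithm can improve this order, including algorithms that remask or reject (Theorem~\ref{thm:calllower}).
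\item We show that a randomized adaptive rule needs $\Omega(n/(\log n\log\log n))$ rounds on some binary target, even if it knows the target (Theorem~\ref{thm:roundlower}).
\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
cost & every target & some target & source\\
\hline
model calls, unknown target & $O(n/\log n)$ & $\Omega(n/\log n)$ & Theorems~\ref{thm:calls}, \ref{thm:calllower}\\
rounds, known target & $(1+o(1))\,n/\log_qn$ & $\Omega(n/(\log n\log\log n))$ & Theorems~\ref{thm:rounds}, \ref{thm:roundlower}\\
\hline
\end{tabular}
\caption{Worst-case costs over a fixed alphabet of size $q$. The upper bounds have vanishing error. The lower bounds hold at constant error.}
\label{tab}
\end{table}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:rule} analyzes the rule, Section~\ref{sec:calls} implements it with few calls, and Section~\ref{sec:lower} states the lower bounds. The longer proofs are in the appendices.

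\subsection{Related Work}

Earlier work concerns schedule-averaged error, the benefit of randomization, and oracle access. \citet{licai}, \citet{lavenant} and \citet{chen} bound the KL error averaged over random schedules. This gives sublinear round counts when the total correlation or the dual total correlation is small, but both can be linear in $n$. Two recent papers show that the error of the output itself can be much smaller than this average. \citet{lijinwei} construct targets on which a mixture of schedules beats every deterministic rule at a fixed depth. \citet{wu} shows that mixing reduces the rounds for balanced strings and related targets from order $\log^2n$ to order $\log\log n$. These are the closest results to Proposition~\ref{prop:main}. They use the structure of particular targets, whereas our bound holds for all targets.

With many simultaneous calls per round and with rejection, $\widetilde O(\sqrt n)$ rounds suffice \citep{anari25,anari24}. The bounds on total queries in those papers are at least linear. \citet{azangulov} and \citet{kawata} spend extra calls on probing for dependence, as our screen does. \citet{zhang} study query-efficient rejection sampling for masked diffusion; we have not been able to compare with their bounds. Theorem~\ref{thm:calllower} is an exact-oracle counterpart of the lower bound of \citet{chenwang}. It combines their hidden critical window with affine codes, as used by \citet{anari24}. Theorem~\ref{thm:roundlower} uses a variant of the codebook mixture of \citet{wen}, whose entropy argument covers deterministic rules only.

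Three of our tools have classical sources. Lemma~\ref{lem:pin} is the pinning lemma \citep{montanari,rt}. The cancellation over orders is a variance bound for degenerate $U$-statistics \citep{hoeffding}. Lemma~\ref{lem:monitor} is in the spirit of the positivity principle for overlaps in spin glasses \citep{talagrand}.

\section{Reveal Model and Cost Measures}\label{sec:model}

This section fixes notation and defines the two costs that we bound.

\subsection{Notation and Information Quantities}

Let $p$ be a law on $V^n$, with $q=|V|\ge2$ and $L=\ln q$. Full support is not assumed. Information is measured in nats, $\lg=\log_2$, and $\TV$ is total variation distance. A \emph{state} $s=(C,x_C)$ is a partial assignment. Its \emph{depth} is $|C|$, and the positions outside $C$ are \emph{masked}. For a masked set $S$ at a state of positive probability, let $\mu_S^s$ be the conditional law of $X_S$. Let $m_i^s$ be the conditional marginals and put $\nu_S^s=\bigotimes_{i\in S}m_i^s$. At null states we take $m_i^s$ uniform. We measure dependence in three ways:
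\[
\TC(S|s)=\KL{\mu_S^s}{\nu_S^s},\quad
\Hel(S|s)=\sum_z\Bigl(\sqrt{\mu_S^s(z)}-\sqrt{\nu_S^s(z)}\Bigr)^2,\quad
\dep(S|s)=\|\mu_S^s-\nu_S^s\|_1 .
\]
Recall that $\Hel\le\min\{\TC,\dep\}$ and $\dep^2\le2\,\TC$. Total correlation is superadditive over disjoint sets, and hence monotone.

Under the \emph{reference law} $P$, a uniform permutation $\sigma$ of $[n]$ and a sample $X\sim p$ are independent. Let $s_u$ be the state that reveals $X$ at $\sigma(1),\dots,\sigma(u)$. Let $h_u$ be the expected entropy of $m_{\sigma(u+1)}^{s_u}$, and put $h_u=h_{n-1}$ for $u\ge n$. By symmetry, $h_u$ is nonincreasing with values in $[0,L]$.

\begin{lemma}[Pinning]\label{lem:pin}
Let $c_w(u)$ be the expected total correlation at $s_u$ of the next $w$ positions of $\sigma$, or of all remaining positions if there are fewer. If $d$ divides $w$, then $\sum_{u:\,d\mid u}c_w(u)\le w^2L/d$.
\end{lemma}
\begin{proof}
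The chain rule gives $c_w(u)\le\sum_{j<w}(h_u-h_{u+j})\le w(h_u-h_{u+w})$, and the sum telescopes.
\end{proof}

\subsection{Randomized Reveal Model}

\begin{definition}[Rules, rounds and calls]
A \emph{randomized rule} $\pi$ has an independent seed. In each round it chooses a nonempty masked set $S$ from the seed and the history, and commits a draw from $\nu_S^s$. Its output law is $p_\pi$. The \emph{randomized depth} $D_\eps^{\mathrm{rand}}(p)$ is the infimum of the expected number of rounds of a run, over rules with $\KL p{p_\pi}\le\eps$. A \emph{model call} at any state $s$ returns $m_i^s$ for all masked $i$.
\end{definition}

As in the definition of serial depth, a rule may depend on $p$. An algorithm whose calls are counted has no other access to $p$. We prove our upper bounds in total variation and convert them as follows.

\begin{lemma}[From total variation to KL]\label{lem:kl}
Let $\pi'$ run $\pi$ with probability $1-1/n$, and otherwise fill one position per round. Then $\KL p{p_{\pi'}}\le(1+\ln n)\,\TV(p,p_\pi)$. The expected numbers of rounds and calls grow by at most one.
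\end{lemma}
\begin{proof}
Put $r=p/p_{\pi'}\le n$. Where $r>1$, we have $p\ln r=(p-p_{\pi'})\frac{r\ln r}{r-1}\le(p-p_{\pi'})(1+\ln n)$. Sum over these outputs and use $\TV(p,p_{\pi'})\le\TV(p,p_\pi)$.
\end{proof}

\section{The Threshold Rule}\label{sec:rule}

This section defines the rule, bounds its error, and derives the round bound.

\begin{definition}[Threshold rule]
Fix an integer $B\ge1$ and $\tau>0$, and draw a uniform permutation $\sigma$. Cut its initial part into $N=\lfloor(n-\sqrt n)/B\rfloor$ consecutive \emph{blocks} $S_1,\dots,S_N$ of size $B$. Block $t$ starts at depth $u_t=(t-1)B$. A set $S$ is \emph{good} at $s$ if $s$ has positive probability and $\Hel(S|s)\le\tau$. The rule fills $S_t$ in one round if it is good at $s_{u_t}$, and otherwise one position per round. The positions after the last block are filled one per round.
\end{definition}

\subsection{Error after Averaging over the Order}

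Let $Q$ be the law of the pair $(\sigma,X)$ produced by this rule. The laws $P$ and $Q$ can be far apart. The next result shows that their outputs are close, and that events involving few states can be estimated under $P$.

\begin{proposition}[Averaging over the order]\label{prop:main}
There is an absolute constant $C$ such that, for $n\ge2$, every $p$ and every $\tau\ge1/n$, the following hold with
\[
\Delta=C(\ln n)^2(q^B\tau)^{1/40}.
\]
\begin{enumerate}[label=(\roman*)]
\item The threshold rule satisfies $\TV(p,p_\pi)\le\Delta$.
\item There is an event $\mathcal A\subseteq\{p(X)>0\}$ with $Q(\mathcal A)\ge1-\Delta$ such that $\E_Q[Z\one_{\mathcal A}]\le2^{11}\E_PZ$. This holds for every $Z\ge0$ determined by at most five of the states $s_u$ and by independent auxiliary randomness.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:rule}, splits the likelihood ratio of a good block into two parts. On most patterns the ratio is close to one. There the error has mean zero given any single coordinate, because $\mu_S^s$ and $\nu_S^s$ have the same marginals. Errors of two blocks that share at most one position are therefore almost orthogonal, and they cancel when the order is averaged out. On the other patterns the ratio is far from one. In a good block such patterns must be rare. A martingale argument shows that a rare pattern can contribute only a small amount over the whole run.

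\subsection{Rounds for an Arbitrary Target}

\begin{theorem}[Universal round bound]\label{thm:rounds}
Let $n$ be sufficiently large, $q\le n/\ln^{200}n$ and $B=\lfloor\log_q(n/\ln^{200}n)\rfloor$. For every $p$ on $V^n$, some randomized rule uses at most $(1+O(1/\ln n))\,n/B$ rounds on every run and has $\TV(p,p_\pi)=O(\ln^{-2}n)$. Another has the same bound on its expected rounds and KL error $O(1/\ln n)$. In particular, for $q=n^{o(1)}$ and fixed $\eps>0$,
\[
\sup_pD_\eps^{\mathrm{rand}}(p)\le(1+o(1))\,\frac n{\log_qn}.
\]
\end{theorem}
\begin{proof}
Take $\tau=(\ln^6n)/n$, so that $\Delta=O(\ln^{-2}n)$. By Lemma~\ref{lem:pin}, the $P$-expected number of blocks that are not good is at most $BL/\tau\le n/\ln^5n$. By Proposition~\ref{prop:main}(ii) and Markov's inequality, this number exceeds $n/\ln^3n$ with $Q$-probability $O(\ln^{-2}n)$. If it does, fill all remaining positions in one round. This changes the output law by $O(\ln^{-2}n)$ in total variation. It caps the rounds at $n/B+Bn/\ln^3n+\sqrt n+B+1$. Lemma~\ref{lem:kl} gives the KL statement.
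\end{proof}

The cap holds on every trajectory. The bound therefore also holds when rounds are averaged over target sequences, as in \citet{wen}.

\section{Sampling with Few Model Calls}\label{sec:calls}

Testing one block exactly takes up to $q^B$ calls, far more than the block saves. This section shows that almost all tests can be skipped. Fix the alphabet and put
\[
b=\lfloor n^{1/1000}\rfloor,\quad B=\lfloor\log_qb\rfloor,\quad\tau=b^{-2},\quad
\delta=b^{-100},\quad T=Bb^5,\quad\Lambda=Bb^{101}.
\]
The decoder calls the model at the start of each block and runs two checks.

\paragraph{The monitor.}
A block starting at depth $u$ receives an alarm if $u<\Lambda$, or if the average of $\|m_i^{s_u}-m_i^{s_{u-\Lambda}}\|_2^2$ over the masked positions $i$ exceeds $\delta^2$. This needs no extra calls.

\paragraph{The screen.}
Cut $\sigma$ into consecutive \emph{epochs} of $T$ positions. Consider an epoch that contains a block, with position set $U$ and starting state $s$. Make $b^4$ independent \emph{probes}. A probe chooses a uniform subset $R\subseteq U$, draws $y\sim\nu_R^s$, and calls the model at the extension $s+y$, without committing $y$. It \emph{fires} if $\|m_i^{s+y}-m_i^s\|_1>\tau/(8B)$ for some $i\in U\setminus R$. If any probe fires, all blocks of the epoch receive an alarm.

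\medskip
A block with an alarm is tested exactly and treated as in the threshold rule, at a cost of at most $2b$ calls. A block without an alarm is filled in one round. A \emph{miss} is a block that is not good and has no alarm.

The screen finds dependence carried by a few particular positions, which changes slowly. The monitor anticipates sudden changes that involve many positions. One might fear that several competing completions gain weight while their effects on the marginals cancel. The next lemma rules this out.

\begin{lemma}[Still marginals imply weak dependence]\label{lem:monitor}
Let $u\ge\Lambda$ be the start of a block, and let $n$ be large. There is an event of $P$-probability at most $n^{-2}$, determined by $s_{u-\Lambda}$ and $s_u$, outside which the following holds. If the monitor gives no alarm, then a uniform masked set $S$ of size $B$ has $\E_S\dep(S|s_u)=O_q(b\sqrt\delta)$.
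\end{lemma}

\begin{lemma}[Few alarms and fewer misses]\label{lem:miss}
Under $P$, the expected number of blocks with an alarm is $\widetilde O(b^9\sqrt n)$. The expected number of misses is $\widetilde O(1/b)$.
\end{lemma}

Here $\widetilde O$ hides powers of $\ln n$ and constants that depend on $q$. Appendix~\ref{app:calls} proves both lemmas.

\begin{theorem}[Universal call bound]\label{thm:calls}
For every fixed alphabet there are $c>0$ and a single algorithm with the following properties for all large $n$ and all $p$ on $V^n$. It accesses $p$ only through model calls, and it makes $O(n/\log n)$ calls on every run. It commits values as a randomized rule, and its output is within total variation $n^{-c}$ of $p$. A variant makes $O(n/\log n)$ calls in expectation and has KL error at most $n^{-c}$.
\end{theorem}
\begin{proof}
The calls at block starts and after the last block number at most $n/B+\sqrt n+B$. The probes use $O(n/b)$ calls. If alarms are about to cost more than $n/\sqrt b$ calls in total, fill all remaining positions in one round. This gives the call bound.

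Evaluate the two checks along a run of the threshold rule. On $\mathcal A$, the algorithm reproduces this run unless a miss occurs or the budget is exceeded. Whether block $t$ has an alarm, and whether it is a miss, depend only on the probe randomness and on five states. These are the states at depths $u_t-\Lambda$, $u_t$, $u_t+B$ and at the two ends of the epoch. Proposition~\ref{prop:main}(ii), Lemma~\ref{lem:miss} and Markov's inequality bound the probability of any difference by $\Delta+\widetilde O(1/b)+\widetilde O(b^{11}/\sqrt n)$. Since $q^B\tau\le1/b$, we have $\Delta=\widetilde O(b^{-1/40})$. Proposition~\ref{prop:main}(i) and Lemma~\ref{lem:kl} complete the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Can a different decoder save more than a logarithmic factor? This section shows that none can save more calls, and that none can save many more rounds. Both hard targets are binary, so the bounds apply to every fixed alphabet.

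\begin{theorem}[Calls]\label{thm:calllower}
Suppose a randomized algorithm makes at most $M$ model calls, at arbitrary states. If its output is within total variation $1/4$ of $p$ for every $p$ on $\{0,1\}^n$, then $M=\Omega(n/\log n)$.
\end{theorem}

The target hides a code of unknown dimension. A call detects the code only if its depth is within $O(\log n)$ of that dimension. When the target is known, the dimension can instead be made part of the sample, by mixing codes of all sizes.

\begin{theorem}[Rounds]\label{thm:roundlower}
For all large $n$ there is a law $p$ on $\{0,1\}^n$ such that every randomized rule with $\TV(p,p_\pi)\le1/4$ uses $\Omega(n/(\log n\log\log n))$ rounds in expectation. For every fixed $\eps>0$, the same law has $D_\eps^{\mathrm{rand}}(p)=\Omega_\eps(n/(\log n\log\log n))$.
\end{theorem}

The cost identity is unavailable for randomized rules. We bound instead the probability of producing a codeword, which is linear in the seed distribution. Appendix~\ref{app:lower} gives both proofs.

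\section{Discussion}

Over a fixed alphabet, the worst-case cost of sampling from an exact masked diffusion model is $\Theta(n/\log n)$ calls. Independent draws in a random order already attain it. For randomized decoders, summed total correlation can therefore give the wrong picture. It charges weak dependence that averaging removes. The dependence that survives averaging is strong, and it occurs seldom enough to be detected and handled one position at a time.

The results are asymptotic. We have not optimized the constants, and the bounds give no saving at current vocabulary sizes and lengths. They also assume exact conditionals. Three questions remain. We do not settle whether \emph{deterministic} rules need linear depth on some binary target, which is the form in which \citet{wen} posed the problem. Theorems~\ref{thm:rounds} and~\ref{thm:roundlower} differ by a factor $\log\log n$. Finally, we do not know how much prediction error the decoder of Theorem~\ref{thm:calls} tolerates.

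\appendix
\section{Proofs for the Threshold Rule}\label{app:rule}

In this appendix expectations are under $P$ unless marked, and $\lesssim$ hides absolute constants. Fix $0<\eta\le1/16$. For a good set $S$ at $s$, write $\mu=\mu_S^s$ and $\nu=\nu_S^s$. Call a pattern $z\in V^S$ \emph{regular} if $\mu(z)>0$ and $|\nu(z)/\mu(z)-1|\le\eta$. Define
\[
g_S(z)=\Bigl(\frac{\nu(z)}{\mu(z)}-1\Bigr)\one\{z\text{ regular}\},\qquad
\xi(S|s)=\sum_{z\text{ not regular}}\bigl(\mu(z)+\nu(z)\bigr).
\]
If $S$ is not good, call every pattern regular and put $g_S=0$ and $\xi=0$. Let $\xi_t=\xi(S_t|s_{u_t})$ and $\Xi=\sum_t\E\xi_t$.

\subsection{Irregular Patterns}

\begin{lemma}[Small martingales]\label{lem:small}
For a nonnegative martingale $(M_u)$ with finite horizon and $a>0$,
\[
\E\sum_u\one\{M_u\le a\}\bigl(\sqrt{M_{u+1}}-\sqrt{M_u}\bigr)^2\le2a.
\]
\end{lemma}
\begin{proof}
Given the past, the square has mean $2\sqrt{M_u}\,d_u$, where $d_u=\sqrt{M_u}-\E[\sqrt{M_{u+1}}\mid\text{past}]\ge0$. Let $u_0$ be the first time with $M_u\le a$. The left side is at most $2\sqrt a\;\E\sum_{u\ge u_0}d_u$. By telescoping, the last expectation is at most $\sqrt a$.
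\end{proof}

\begin{lemma}[Irregular mass]\label{lem:irr}
$\Xi\lesssim B^4\eta^{-3}\sqrt{q^B\tau}$.
\end{lemma}
\begin{proof}
Put $\theta=\eta/(4B)$ and consider a good block. For $j\le B$, let $y$ be a pattern on its first $j-1$ positions. Let $v$ be a symbol at its $j$th position, whose marginal is $m$. Put
\[
d(y,v)=\bigl(\sqrt{\mu(y,v)}-\sqrt{\mu(y)m(v)}\bigr)^2 .
\]
Call $(y,v)$ \emph{discordant} if $|\mu(y,v)-\mu(y)m(v)|>\theta\mu(y)m(v)$. A pattern $z$ with no discordant prefix satisfies $(1-\theta)^B\nu(z)\le\mu(z)\le(1+\theta)^B\nu(z)$. It is therefore regular or has no mass under either law. If $(y,v)$ is the first discordant prefix, then $\nu(y)\le2\mu(y)$.

For $a,a'\ge0$ with $|a-a'|>\theta a'$ we have $a+a'\le3|a-a'|/\theta$. Hence $(\sqrt a-\sqrt{a'})^2\ge\theta^2(a+a')/18$. It follows that
\[
\xi\le\sum_j\sum_{(y,v)\text{ discordant}}\bigl(\mu(y,v)+2\mu(y)m(v)\bigr)
\le36\,\theta^{-2}\sum_j\sum_{(y,v)\text{ discordant}}d(y,v).
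\]
The block is good, so data processing and the triangle inequality for Hellinger distance give $d(y,v)\le4\tau$. Thus a discordant pair has $\mu(y)m(v)\le a_0:=72\tau/\theta^2$. For any $\alpha>0$, it then has $m(v)\le\alpha$ or $\mu(y)\le a_0/\alpha$. We bound the sum of $d(y,v)$ over each of these two classes, now over all blocks, good or not.

Fix $j$. The revealed set, the first $j-1$ positions of the block, and its $j$th position are uniform disjoint sets of given sizes. We may therefore read them from other places in $\sigma$ without changing the expectation of any term.

For the first class, take the $j$th position to be $\sigma(n)$, and let $M_u=m_{\sigma(n)}^{s_u}(v)$. Then $\sum_yd(y,v)$ is the conditional mean of $(\sqrt{M_{u_t+j-1}}-\sqrt{M_{u_t}})^2$. These time intervals do not overlap. Apply Lemma~\ref{lem:small} to $M$ sampled at their endpoints. The expected sum over $t$ is at most $2\alpha$ for each $v$.

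For the second class, take the first $j-1$ positions of the block to be the last $j-1$ positions of $\sigma$, and take its $j$th position to be $\sigma(u_t+1)$. Let $M_u$ be the probability given $s_u$ that those last positions show $y$. Then $\sum_vd(y,v)$ is the conditional mean of $(\sqrt{M_{u_t+1}}-\sqrt{M_{u_t}})^2$. The expected sum over $t$ is at most $2a_0/\alpha$ for each $y$.

Summing over $j$, $v$ and $y$ gives $\Xi\le36\,\theta^{-2}(2qB\alpha+4q^{B-1}a_0/\alpha)$. Choose $\alpha=(q^{B-2}a_0/B)^{1/2}$.
\end{proof}

\subsection{Regular Patterns}

\begin{lemma}[Near orthogonality]\label{lem:orth}
Let $S,S'$ be masked sets of size $B$ at a state $s$ of positive probability. Then $\E[g_S^2\mid s]\le5\,\TC(S|s)$. If $|S\cap S'|\le1$, then
\[
\E[g_Sg_{S'}\mid s]\le\eta\bigl(\xi(S|s)+10\,\TC(S\cup S'|s)\bigr).
\]
\end{lemma}
\begin{proof}
We may assume that $S$ is good. On regular patterns, $\mu g_S^2=(\sqrt\nu-\sqrt\mu)^2(1+\sqrt{\nu/\mu})^2$ and $\nu\le\frac{17}{16}\mu$. So $g_S$ has second moment at most $5\,\TC(S|s)$ under both $\mu$ and $\nu$.

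On regular patterns we also have $\nu g_S=(\nu-\mu)+\mu g_S^2$. For $i\in S$ and $v\in V$, the sum of $\nu-\mu$ over all $z$ with $z_i=v$ is zero. Therefore
\[
\E_\nu\bigl|\E_\nu[g_S\mid X_i]\bigr|\le\xi(S|s)+5\,\TC(S|s).
\]
Under $\nu_{S\cup S'}^s$, the functions $g_S$ and $g_{S'}$ are independent given the shared coordinate, if there is one. Since $|g_{S'}|\le\eta$, their product has mean at most $\eta(\xi(S|s)+5\,\TC(S|s))$ under this law.

By Cauchy--Schwarz, any function $F$ satisfies $|\E_\mu F-\E_\nu F|\le\sqrt{\Hel}\,(\|F\|_{L^2(\mu)}+\|F\|_{L^2(\nu)})$. Apply this on $S\cup S'$ with $F=g_Sg_{S'}$. The change of measure costs at most $2\sqrt5\,\eta\,\TC(S\cup S'|s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\eta=(q^B\tau)^{3/20}$ and $K=\lfloor\eta^{-1/2}\rfloor$. We may assume $\eta\le1/16$ and $\Delta<1$, since otherwise the claim is trivial for large $C$. Then $BL\le\ln n$ and $K\eta\le1/4$. Also $n>2^{26}$, so $KB\le n^{3/40}\lg n\le\sqrt n$.

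\textbf{Windows.} For the analysis only, cut the blocks into \emph{windows} of $K$ consecutive blocks. The first window may be shorter. Complete the last window with blocks from the sequential tail, treated as not good. Let $k_t\in[K]$ count the blocks from $t$ to the end of its window, inclusive. Put $c_t=c_B(u_t)$ and $c_t'=c_{2B}(u_t)$. Lemma~\ref{lem:pin} gives $\sum_tc_t\le BL$ and $\sum_tc_t'\le4BL$. Averaging over the $K$ possible offsets of the cuts, we can choose one with
\begin{equation}\label{eq:offset}
\sum_tc_t/k_t\le BL\ln(eK)/K.
\end{equation}
Let $\mathcal G$ be generated by $X$ and the states at the window boundaries. Under $P$ and given $\mathcal G$, the orders inside the windows and inside the remaining tail are independent and uniform.

Write $g_t=g_{S_t}(X_{S_t})$. Let $\bar g_t$ be its mean given $s_{u_t}$ and $S_t$, so that $|\bar g_t|\le\min\{\eta,\xi_t\}$. For a window $w$, define
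\[
W_w=\prod_{t\in w}(1+g_t)\one\{X_{S_t}\text{ regular}\},\qquad
W_w'=\prod_{t\in w}(1+g_t-\bar g_t).
\]
Both lie in $[0,2]$. On the event that $p(X)>0$ and all block patterns are regular, $Q$ has density $\prod_wW_w$ with respect to $P$. Put
\[
r_w=\E[W_w\mid\mathcal G],\qquad A_w=\E[W_w'\mid\mathcal G]-1,\qquad Y_w=|r_w-1-A_w|.
\]
We have $|W_w-W_w'|\le2\sum_{t\in w}(|\bar g_t|+\one\{X_{S_t}\text{ not regular}\})$, so $\E\sum_wY_w\le4\Xi$. The variable $A_w$ depends only on the states at the two ends of $w$. It has mean zero given the boundary states up to the start of $w$. Hence the $A_w$ are orthogonal.

\textbf{Cancellation within a window.} Given $\mathcal G$ and $s_{u_t}$, the block $S_t$ is a uniform $B$-subset of the $k_tB$ unfilled positions of its window. Let $S,S'$ be two conditionally independent copies of it. Jensen's inequality gives $\|\E[g_t\mid\mathcal G]\|_2^2\le\E[g_Sg_{S'}]$.

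Now condition only on $s_{u_t}$. The pair $(S,S')$ is then independent of $X$, and $S\cup S'$ is uniform given its size. Given $S$, the probability that $|S\cap S'|\ge2$ is at most $B^2/(2k_t^2)$. In that case we use $g_Sg_{S'}\le(g_S^2+g_{S'}^2)/2$. Lemma~\ref{lem:orth} yields
\begin{equation}\label{eq:gt}
\|\E[g_t\mid\mathcal G]\|_2^2\le3B^2c_t/k_t^2+\eta(\E\xi_t+10c_t').
\end{equation}
The remainder $W_w'-1-\sum_{t\in w}(g_t-\bar g_t)$ is a sum of martingale differences. Each is $g_t-\bar g_t$ times a predictable factor of absolute value at most $e^{2K\eta}-1\le4K\eta$. Its second moment is therefore at most $20K\eta\sum_{t\in w}c_t$. Also $\|\bar g_t\|_2^2\le\eta\E\xi_t$. The triangle inequality, \eqref{eq:gt} and Cauchy--Schwarz give
\[
\E A_w^2\lesssim B^2\ln(eK)\sum_{t\in w}\frac{c_t}{k_t}+K\eta\sum_{t\in w}(\E\xi_t+c_t').
\]
Put $\mathcal V=\sum_w\E A_w^2$. By \eqref{eq:offset} and Lemma~\ref{lem:irr},
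\[
\mathcal V+\Xi\lesssim B^3L\eta^{1/3}+\Xi\lesssim(\ln n)^4(q^B\tau)^{1/20}.
\]

\textbf{Combining windows.} Let $\Theta=|\sum_wA_w|+\sum_wA_w^2+\sum_wY_w$. For large $C$,
\[
\E\Theta\le\sqrt{\mathcal V}+\mathcal V+4\Xi\le\Delta/12.
\]
On $\mathcal B=\{\Theta\le1/10\}\in\mathcal G$, every $r_w$ is at least $1/2$ and $|\ln r_w-A_w|\le A_w^2+2Y_w$. So $r=\prod_wr_w$ satisfies $1-2\Theta\le r\le2$ on $\mathcal B$.

Let $\mathcal A$ be the event that $p(X)>0$, that $\mathcal B$ holds, and that all block patterns are regular. For $E\subseteq V^n$, conditional independence of the windows gives
\[
Q(X\in E,\ \mathcal A)=\E\bigl[r\one_{\mathcal B}\one\{X\in E\}\bigr]\ge p(E)-12\,\E\Theta\ge p(E)-\Delta.
\]
This proves (i), and $E=V^n$ gives $Q(\mathcal A)\ge1-\Delta$. Finally, let $Z$ be as in (ii). Apart from $\mathcal G$, the tail order and the auxiliary randomness, it depends only on the orders in a set $I$ of at most five windows. Hence
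\[
\E_Q[Z\one_{\mathcal A}]=\E\Bigl[Z\one_{\mathcal B}\,r\prod_{w\in I}\frac{W_w}{r_w}\Bigr]\le2\cdot4^5\,\E Z.\qedhere
\]
\end{proof}

\section{Proofs for the Monitor and the Screen}\label{app:calls}

All probabilities are under $P$, and $n$ is large in terms of $q$. Every block starts with at least $\sqrt n\ge b^{500}$ masked positions.

\begin{proof}[Proof of Lemma~\ref{lem:monitor}]
Write $s'=s_{u-\Lambda}$ and $s=s_u$, and let $R$ be the set of $\Lambda$ positions revealed in between. For $i$ masked at $s'$, put $\lambda_i=(1-\delta)m_i^{s'}+\delta/q$ and
\[
\psi_i(x)=\Bigl(\frac{\one\{x_i=v\}-\lambda_i(v)}{\sqrt{\lambda_i(v)}}\Bigr)_{v\in V},\qquad
\phi_i(x,x')=\langle\psi_i(x),\psi_i(x')\rangle=\frac{\one\{x_i=x_i'\}}{\lambda_i(x_i)}-1 .
\]
Then $-1\le\phi_i\le q/\delta$. Let $\Gamma'$ and $\Gamma$ be the averages of $\phi_i$ over the positions masked at $s'$ and at $s$, respectively. Let $X'$ be a conditionally independent copy of $X$ given $s$.

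\textbf{Overlaps are rarely negative.} Condition on $s'$, and write $\mu$ for the conditional law of $X$. Given $R$, the pair $(X,X')$ has law $\mu(x)\mu(x')\one\{x_R=x_R'\}/\mu_R(x_R)$. Put $\gamma=e^{-\delta\Lambda/2}$. The event $\mu_R(X_R)\le\gamma\prod_{i\in R}\lambda_i(X_i)$ has probability at most $\gamma$. Outside it, the law of the pair is at most
\[
\gamma^{-1}\mu(x)\mu(x')\prod_{i\in R}\bigl(1+\phi_i(x,x')\bigr).
\]
The set $R$ is uniform and the factors are nonnegative. By Maclaurin's inequality, the product has mean at most $(1+\Gamma'(x,x'))^\Lambda$ over $R$. Therefore
\[
\Pr(\Gamma'(X,X')<-\delta)\le\gamma+\gamma^{-1}(1-\delta)^\Lambda\le2e^{-Bb/2}.
\]
By Markov's inequality, $\Pr(\Gamma'<-\delta\mid s',s)\le\delta$ outside an event of probability $2e^{-Bb/2}/\delta\le n^{-2}$. Assume this bound, and condition on $s'$ and $s$ from now on.

\textbf{Small mean implies small covariances.} If $\Gamma'\ge-\delta$, then $\Gamma\ge-2\delta-\Lambda q/(\delta\sqrt n)\ge-3\delta$. Since $\Gamma\ge-1$ always, its negative part has mean at most $4\delta$. Write $\operatorname{avg}_i$ for the average over positions masked at $s$. Without an alarm,
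\[
\E\Gamma=\operatorname{avg}_i\|\E\psi_i\|_2^2\le\frac q\delta\operatorname{avg}_i\|m_i^s-\lambda_i\|_2^2\le4q\delta .
\]
Thus $\E|\Gamma|\le8q\delta$. For any event $F$ determined by $X$, put $f=\one_F-\Pr(F)$. Since $\lambda_i\le1$ and $|f|\le1$,
\[
\operatorname{avg}_i\sum_v\operatorname{Cov}(\one_F,\one\{X_i=v\})^2
\le\operatorname{avg}_i\|\E f\psi_i\|_2^2=\E[f(X)f(X')\Gamma]\le8q\delta .
\]
Let $S=\{i_1,\dots,i_B\}$. By the triangle inequality, $\dep(S|s)$ is at most the sum over $j$, $y$ and $v$ of $|\operatorname{Cov}(\one\{X_{i_1,\dots,i_{j-1}}=y\},\one\{X_{i_j}=v\})|$. Given the earlier positions, $i_j$ is uniform on at least half of the masked positions. Cauchy--Schwarz gives $\E_S\dep(S|s)\le\sum_jq^{j-1}\sqrt{16q^2\delta}=O_q(b\sqrt\delta)$.
\end{proof}

Call a state \emph{quiet} if a uniform masked set of $b^{19}$ positions has expected total correlation at most one. Lemma~\ref{lem:pin} gives
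\begin{equation}\label{eq:loud}
\sum_{u\le NB}\Pr(s_u\text{ is not quiet})\le b^{38}L.
\end{equation}

\begin{lemma}[Quiet states]\label{lem:quiet}
Let $s$ be quiet with at least $\sqrt n$ masked positions, and let $S$ be any masked set of size $B$. If $W$ is a uniform set of $w\le b^{19}$ other masked positions, then
\[
\E\bigl[\TC(W|s)+I(X_S;X_W\mid s)\bigr]=\widetilde O(w/b^{19}).
\]
\end{lemma}
\begin{proof}
A uniform masked set $G$ of size $b^{19}$ avoids $S$ with probability at least $1/2$. Given that it does, $\E\,\TC(G|s)\le2$. Take $k=\lfloor b^{19}/w\rfloor$ disjoint random $w$-subsets $W_a$ of $G$, with union $G'$. Conditionally on $s$, we have $\sum_aH(X_{W_a}\mid X_S)\ge H(X_{G'})-H(X_S)$. This rearranges to
\[
\sum_a\bigl(\TC(W_a|s)+I(X_S;X_{W_a}\mid s)\bigr)\le\TC(G'|s)+BL.
\]
Take expectations and divide by $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:miss}]
Put $\theta=\tau/(8B)$.

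\textbf{Alarms.} By Pinsker's inequality, the monitor's average at depth $u$ has mean at most $2(h_{u-\Lambda}-h_u)$. So the monitor gives at most $\Lambda+2\Lambda L/\delta^2=\widetilde O(b^{301})$ alarms in expectation.

For a probe, $\sum_{i\in U\setminus R}I(X_i;X_R\mid s)\le\TC(U|s)$. If $y$ were drawn from $\mu_R^s$, the probe would fire with probability at most $2\,\TC(U|s)/\theta^2$. Drawing from $\nu_R^s$ adds at most $\sqrt{\TC(U|s)}$. Lemma~\ref{lem:pin} gives
\begin{equation}\label{eq:epochs}
\sum_{\text{epochs}}\E\,\TC(U|s)\le TL.
\end{equation}
By Cauchy--Schwarz, the expected number of epochs in which a probe fires is $\widetilde O(b^4(b^9+\sqrt n))$. Each epoch has $b^5$ blocks, which gives the first claim.

\textbf{Misses.} Consider a block $S$ with starting state $s$, in an epoch with starting state $s^0$. If $S$ is a miss, then $\dep(S|s)>\tau$, and one of the following three cases holds.

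\emph{Case 1: $s$ or $s^0$ is not quiet.} By \eqref{eq:loud}, this concerns $\widetilde O(b^{43})$ blocks in expectation. The block $S$ is uniform given the past. Outside the exceptional event of Lemma~\ref{lem:monitor}, it is a miss with conditional probability $O_q(b\sqrt\delta/\tau)=O_q(b^{-47})$. The total is $\widetilde O(b^{-4})+1/n$.

\emph{Case 2: $s^0$ is quiet and $\dep(S|s^0)>\tau/2$.} By Pinsker's inequality, superadditivity and \eqref{eq:epochs}, this concerns at most $8TL/\tau^2=\widetilde O(b^9)$ blocks in expectation. Given $s^0$ and $S$, the rest $W=U\setminus S$ of the epoch is uniform. By Lemma~\ref{lem:quiet}, $\dep(W|s^0)>\theta$ has conditional probability $\widetilde O(b^{-10})$. These blocks contribute $\widetilde O(1/b)$.

Suppose instead that $\dep(W|s^0)\le\theta$. Write $S=\{i_1,\dots,i_B\}$, and take all laws at $s^0$. For $R'\subseteq W$, draw $y'\sim\mu_{R'}$ first and then draw $S$ sequentially. Replace the conditional laws on $S$ by the marginals, one at a time. This gives
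\[
\dep(S|s^0)\le\|\mu_{R'\cup S}-\mu_{R'}\otimes\nu_S\|_1
\le\sum_{j=1}^B\E\,\bigl\|m_{i_j}^{s^0+y'+y}-m_{i_j}^{s^0}\bigr\|_1 ,
\]
where $y\sim\nu_{\{i_1,\dots,i_{j-1}\}}$ in the $j$th term. Drawing $y'$ from $\nu_{R'}$ instead changes each term by at most $\theta$. Average over uniform $R'\subseteq W$. The $j$th term then describes a probe conditioned on $R\cap S=\{i_1,\dots,i_{j-1}\}$, an event of probability $2^{-B}$. If a probe fires with probability $\rho$, we obtain $\tau/2<B(2\theta+2^{B+1}\rho)$. Hence $\rho\ge b^{-3}/(8B)$. All $b^4$ probes fail to fire with probability at most $e^{-b/(8B)}\le n^{-2}$. These blocks contribute at most $1/n$.

\emph{Case 3: $s$ is quiet, $\dep(S|s)>\tau$ and $\dep(S|s^0)\le\tau/2$.} For each block, the law of $(s^0,s,S)$ is unchanged if we take $S$ to be the last $B$ positions of $\sigma$. Do so for all blocks, and put $D_u=\dep(S|s_u)$. Call an epoch \emph{marked} if Case 3 occurs at one of its block starts, and let $u$ be the first such depth.

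We have $|D_{u'}-D_u|\le(B+1)\|\mu_S^{s_{u'}}-\mu_S^{s_u}\|_1$, and this norm is a submartingale in $u'\ge u$. Apply Doob's inequality, Pinsker's inequality and Lemma~\ref{lem:quiet} with $w=b^{10}$. With conditional probability $1-\widetilde O(b^{-5})\ge1/2$, we get $D_{u'}>\tau/2$ throughout $u\le u'<u+b^{10}$.

Such stretches from different marked epochs are disjoint, because $D\le\tau/2$ at the start of every marked epoch. Lemma~\ref{lem:pin} gives $\sum_u\Pr(D_u>\tau/2)\le8B^2L/\tau^2=\widetilde O(b^4)$. The expected number of marked epochs is therefore $\widetilde O(b^{-6})$. Each has $b^5$ blocks, so Case 3 contributes $\widetilde O(1/b)$.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:calllower}]
Draw $k\in\{1,\dots,\lfloor n/2\rfloor\}$, $G\in\mathbb F_2^{n\times k}$ and $z\in\mathbb F_2^n$ uniformly and independently. Let $E=z+G\mathbb F_2^k$. Let $p$ be the equal mixture of the uniform laws on $\mathbb F_2^n$ and on $E$. Put $d=\lceil3\lg n\rceil$, and fix a state $(C,x_C)$ of depth $t$.

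If $t\le k-d$, then with probability at least $1-n2^{1-d}$ the rows of $G$ in $C\cup\{i\}$ are linearly independent for every masked $i$. If $t\ge k+d$, then with probability at least $1-2^{-d}$ no point of $E$ extends $x_C$. In either event all marginals are uniform. Averaging over $k$, a fixed call has a nonuniform answer with probability $O((\log n)/n)$.

Run the algorithm with uniform answers throughout. Its calls and output are then independent of $(k,G,z)$, so this output lies in $E$ with probability at most $2^{-n/2}$. The true run differs with probability $O(M(\log n)/n)$. But $p(E)\ge1/2$, so accuracy forces the true output into $E$ with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roundlower}]
Put $\delta=1/\lg n$, $\ell=\lceil6\lg\lg n\rceil$ and $D=\lceil10\lg n\rceil$. Let $k$ range over the $K$ integers in $(n/4,n/2]$.

\textbf{The target.} Form a codebook $\mathcal C_k$ by including each string independently with probability $2^{k-n}$. Let
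\[
p(x)\propto2^{-n}+\frac1K\sum_k2^{-k}\one\{x\in\mathcal C_k\},\qquad E=\bigcup_k\mathcal C_k.
\]
Let $N_k(s)$ count the words of $\mathcal C_k$ that extend $s$. A state of depth $t\le k-\ell$ is \emph{$k$-atypical} if $|N_k(s)2^{t-k}-1|>\delta/3$. By the Chernoff bound, this has probability at most $2\exp(-\delta^22^{k-t}/27)\le2\exp(-(\lg n)^4/27)$. These events are independent for pairwise incompatible states. We can therefore fix codebooks with two properties.
\begin{enumerate}[label=(\alph*)]
\item No state of depth at most $D$ is $k$-atypical for any $k$.
\item For no $k$ and no state $s$ are there $n$ pairwise incompatible $k$-atypical states that extend $s$ by at most $D+1$ symbols.
\end{enumerate}
Property (a) follows from a union bound over $n3^n$ choices. Property (b) fails with probability at most $n3^n(3n)^{(D+1)n}(2e^{-(\lg n)^4/27})^n=o(1)$. By (a), $p(E)\ge0.45$ for large $n$.

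Call a state \emph{balanced} if neither it nor any one-symbol extension is $k$-atypical for any $k$. At a state $s$ of depth $t$, give each word of $\mathcal C_k$ that extends $s$ the weight $2^{t-k}/K$. Call the word \emph{active} if $t\ge k-\ell$. Let $F(s)$ be the total active weight. The quantity $2^tp(s)$ is proportional to one plus the total weight. At a balanced state, a fraction at most $(1+\delta)/2$ of each inactive codebook has any given symbol at any masked position. Hence
\begin{equation}\label{eq:marg}
m_i^s(v)\le(1+\delta)/2+F(s).
\end{equation}

\textbf{A stopped run.} Fix the seed of the rule. Expose each batch one position at a time, using the marginals from the start of its round. The run becomes a random path in a binary decision tree. Put $\alpha=1/\lg\lg n$. Stop with an \emph{abort} at the first unbalanced node. Otherwise stop with \emph{success} at the first round boundary where $F\ge\alpha/10$. An output in $E$ has $F\ge1$ at the final state, so it implies an abort or a success.

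By \eqref{eq:marg}, every edge taken before stopping has probability at most $3/4$. By (a), no abort occurs at depth below $D$. Fix $k$ and a depth $t\ge D$, and condition on the node at depth $t-D$. By (b), fewer than $n$ of its descendants at depth $t$ are unbalanced because of $k$. Each is reached with probability at most $(3/4)^D\le n^{-4}$. Summing over $k$ and $t$, the probability of an abort is at most $1/n$.

Before stopping, each codebook becomes active with at most $2^{\ell+1}$ words, each of weight $f_0=2^{-\ell}/K$. At most one codebook becomes active at each depth. At the start of an unstopped round all active weights are below one. So only $O(\lg n)$ codebooks have active words, and there are $O(\lg^7n)$ such words.

\textbf{A potential.} Put $\alpha'=5\delta$, $f_*=\lg^{-10}n$ and
\[
\varphi(f)=\min\bigl\{1,\ f^{1-\alpha},\ f_*^{\alpha'-\alpha}f^{1-\alpha'}\bigr\}.
\]
Here $1\le f_*^{\alpha'-\alpha}\le2^{10}$. We have $\varphi(f)\ge\min\{1,f\}$, and $\varphi(f)=f^{1-\alpha}$ on $[f_*,1]$. The ratio $\varphi(f)/f^{1-\alpha'}$ is nonincreasing, and $\varphi(f_0)=O(f_0)$. Let $\Phi$ be the sum of $\varphi$ over the active weights, and set $\Phi=0$ after an abort. We claim that each round increases the expectation of $\Phi$ by $O((\log n)/n)$. Let $F$ be the active weight at the start of the round. A word that survives $d$ more symbols has its weight multiplied by $2^d$.

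Suppose first that $F\le\delta$. By \eqref{eq:marg}, a word survives $d$ symbols of this round with probability at most $2^{d(\alpha'-1)}$. Since $\varphi(2^df)\le2^{d(1-\alpha')}\varphi(f)$, the words already active do not gain in expectation. A word activated $d$ symbols before the end of the round contributes at most $\min\{\varphi(f_0),(3/4)^d\}$ in expectation. The new words together contribute at most
\[
2^{\ell+1}\Bigl(D\varphi(f_0)+\sum_{d\ge D}(3/4)^d\Bigr)=O((\log n)/n).
\]

Suppose next that $\delta<F<\alpha/10$. The survival probability is now at most $2^{d(\alpha/2-1)}$. A word of weight $f$ with $d$ symbols to go thus contributes at most $2^{-d\alpha/2}f^{1-\alpha}$ in expectation. The active words of weight below $f_*$ have total weight $O(\lg^{-3}n)$ and total contribution $O(\lg^{-3}n)$. The new words contribute at most $2^{\ell+1}f_0^{1-\alpha}\sum_d2^{-d\alpha/2}=O(n^{-1/2})$. The other active words have total weight at least $\delta/2$. Their expected potential falls by at least $(1-2^{-\alpha/2})\delta/2\ge\alpha\delta/8$. This outweighs the two contributions above, and the claim follows.

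\textbf{Conclusion.} Initially $\Phi=0$, and at a success $\Phi\ge\alpha/10$. If $R$ is the number of rounds, the claim gives
\[
p_\pi(E)\le\frac1n+O\Bigl(\frac{\log n\,\log\log n}n\Bigr)\E R .
\]
This inequality is linear, so it survives averaging over the seed. If $\TV(p,p_\pi)\le1/4$, then $p_\pi(E)\ge1/5$. If $\KL p{p_\pi}\le\eps$, then data processing gives $0.45\ln(1/p_\pi(E))\le\eps+\ln2$. In both cases $p_\pi(E)$ is bounded away from zero, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Anari et~al.(2024)]{anari24} N.~Anari, R.~Gao and A.~Rubinstein. Parallel sampling via counting. \emph{STOC}, 2024.
\bibitem[Anari et~al.(2025)]{anari25} N.~Anari, C.~Baronio, CJ~Chen, A.~Haqi, F.~Koehler, A.~Li and T.-D.~Vuong. Parallel sampling via autospeculation. arXiv:2511.07869, 2025.
\bibitem[Azangulov et~al.(2025)]{azangulov} I.~Azangulov et~al. Parallel sampling from masked diffusion models via conditional independence testing. Preprint, 2025.
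\bibitem[Ben-Hamu et~al.(2025)]{benhamu} H.~Ben-Hamu, I.~Gat, D.~Severo, N.~Nolte and B.~Karrer. Accelerated sampling from masked diffusion models via entropy bounded unmasking. Preprint, 2025.
\bibitem[Chen et~al.(2025)]{chen} S.~Chen, K.~Cong and J.~Li. Optimal inference schedules for masked diffusion models. Preprint, 2025.
\bibitem[Chen and Wang(2026)]{chenwang} S.~Chen and L.~Wang. Parallelism, critical windows, and separations among diffusion language models. arXiv:2609.20539, 2026.
\bibitem[Hoeffding(1948)]{hoeffding} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics}, 19, 1948.
\bibitem[Kawata et~al.(2026)]{kawata} R.~Kawata, S.~Hayakawa and T.~Suzuki. Counterfactual probing for parallel unmasking with hidden forest structure. arXiv:2609.37841, 2026.
\bibitem[Lavenant and Zanella(2025)]{lavenant} H.~Lavenant and G.~Zanella. Error bounds and optimal schedules for masked diffusions with factorized approximations. Preprint, 2025.
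\bibitem[Li et~al.(2026)]{lijinwei} D.~Li, B.~Jin and X.~Wei. Randomization beyond deterministic adaptivity in parallel sampling. arXiv:2610.03335, 2026.
\bibitem[Li and Cai(2025)]{licai} G.~Li and C.~Cai. Breaking AR's sampling bottleneck: provable acceleration via diffusion language models. Preprint, 2025.
\bibitem[Montanari(2008)]{montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19, 2008.
\bibitem[Raghavendra and Tan(2012)]{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[Talagrand(2003)]{talagrand} M.~Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.
\bibitem[Wen et~al.(2026)]{wen} C.~Wen, W.~Liang, J.~Lu and Z.~Lin. Serial depth of adaptive parallel sampling: lower bounds and schedules for masked diffusion models. arXiv:2608.25505, 2026.
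\bibitem[Wu(2026)]{wu} T.~Wu. KL before and after mixing: a round-complexity separation in parallel sampling. arXiv:2610.13924, 2026.
\bibitem[Zhang et~al.(2026)]{zhang} S.~Zhang, X.~Li, Q.~Di and Q.~Gu. Query-efficient rejection sampling for parallel masked diffusion. arXiv:2610.22238, 2026.
\end{thebibliography}

\end{document}
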